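\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Weak dispersionless limits of the\\ multicomponent KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zabrodin reduced the dispersionless multicomponent KP hierarchy to one
trigonometric equation for the $F$-function. Its derivation assumes that the
rescaled logarithm of the tau-function converges together with its
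derivatives. We remove this assumption for positive tau-functions with bounded
mixed second logarithmic differences. At almost every point the second
derivatives of the limit satisfy the same equation with the sine replaced by
the prime form of an M-curve, or are a limit of values that do. No smaller
closed set of values is possible. The trigonometric equation holds exactly
where there are no oscillations, and one scalar equation detects this.
\end{abstract}

\tableofcontents

\section{Introduction}

The multicomponent KP hierarchy goes back to Date, Jimbo, Kashiwara and Miwa
\cite{DJKM}. Takasaki and Takebe \cite{TT07} found its dispersionless limit and
identified it with the genus zero case of Krichever's universal Whitham
hierarchy \cite{K94}. Zabrodin \cite{Z24} then showed that the equations for
$F=\lim\hbar^2\log\tau$ collapse to a single one:
\begin{equation}\label{trig}
\epsilon_{\beta\alpha}\,(a^{-1}-b^{-1})^{\delta_{\alpha\beta}}\,
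e^{\nabla_\alpha(a)\nabla_\beta(b)F}=\sin\bigl(v_\alpha(a)-v_\beta(b)\bigr).
\end{equation}
Here $\nabla_\alpha(a)=\partial_{s_\alpha}+\sum_{k\ge1}k^{-1}a^{-k}
\partial_{t_{\alpha,k}}$, and $\epsilon_{\beta\alpha}$ is $1$ for
$\beta\le\alpha$ and $-1$ otherwise. Savchenko and Zabrodin \cite{SZ26} have
since treated the modified KP, Toda and Pfaff-type hierarchies in the same way,
with a rational or elliptic curve in each case.

These derivations require the second differences of $\log\tau$ to converge.
Small dispersion typically produces rapid oscillations \cite{LL}, and then $F$
can exist while \eqref{trig} is false. Whitham theory covers oscillations that
are \emph{assumed} to be of modulated finite-gap type, and there the prime form
takes the place of the sine \cite{K94,KMZ}. This leaves open what $F$ satisfies
when nothing is assumed about the form of the oscillations.

We answer this question for positive tau-functions whose mixed second
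logarithmic differences stay bounded. Take any finite set of real points
$(\alpha_i,z_i)$, suitably ordered. We prove (Theorem~\ref{main}) that, almost
everywhere, the second derivatives of $F$ in the corresponding directions lie
in the closure of the set given by
\begin{equation}\label{prime}
(z_j^{-1}-z_i^{-1})^{\delta_{\alpha_i\alpha_j}}\,
e^{\nabla_{\alpha_i}(z_i)\nabla_{\alpha_j}(z_j)F}=E(P_i,P_j),\qquad i<j.
\end{equation}
Here $E$ is the prime form, in suitable local coordinates, of an M-curve of
arbitrary genus, and the $P_i$ are ordered points of one oval. Every value
\eqref{prime} occurs, so the result is optimal. Equation \eqref{trig} is its
genus zero part, which we characterize by one scalar equation
(Proposition~\ref{one}). In general $F$ obeys determinantal inequalities of
Monge--Amp\`ere type (Corollary~\ref{minors}), and the set of possible second
derivatives is not convex.

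The proof rests on the theory of dimers. Formulas that express solutions of the
Hirota--Miwa equation by matchings and planar networks originate in
\cite{BFZ,Sp}, and related regions for general Newton polygons appear in
\cite{BBG}. Our variational argument adapts the method of \cite{CKP} and the
use of Dirichlet problems on cubes in \cite{DM}. Limit theorems in particular
random settings are given in \cite{KMT,N26}. The essential external input is
the description of periodic dimer weights by M-curves \cite{KO,GK,Fock,BCT}.
Boutillier and de Tili\`ere \cite{BT} deduced from it that any positive weights
on an Aztec diamond are of theta-function form. That fact does not determine
$F$, because the genus can grow with the area and the theta-function need not
be negligible. To our knowledge, the necessity of \eqref{prime} has not been
proved before.

Section 2 puts the bilinear equations on a lattice and derives a determinant
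identity, which Section 3 turns into a sum over height functions. Weak limits
are introduced in Section 4. In Section 5 we show that an arbitrary bounded
solution can locally be replaced by periodic data. The prime form enters in
Section 6, where the main theorem is obtained. Some remarks are collected in
Section 7.

\section{Bilinear equations for the tau-function}

We use the notation of \cite{Z24}. The tau-function $\tau({\bf s},{\bf t})$
depends on charges $s_\alpha$ with zero sum and on times $t_{\alpha,k}$, and
$[z^{-1}]_\alpha$ shifts $t_{\alpha,k}$ by $z^{-k}/k$. Choose $n\ge4$ distinct
pairs $(\alpha_i,z_i)$ with real $z_i^{-1}$, possibly zero. Order them by the
component and, within a component, by increasing $z_i^{-1}$. The numbers
$c_{ij}=(z_j^{-1}-z_i^{-1})^{\delta_{\alpha_i\alpha_j}}$, $i<j$, are then
positive.

Put $d=n-1$. For $m\in\ZZ^d$ we call $|m|=m_1+\dots+m_d$ the \emph{level} of
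$m$, set $m_n=-|m|$, and define
\begin{equation}
T(m)=\tau\Bigl({\bf s}+\sum_{i=1}^n m_i{\bf e}_{\alpha_i},\;
{\bf t}+\sum_{i=1}^n m_i[z_i^{-1}]_{\alpha_i}\Bigr)
\prod_{i<j\le n}c_{ij}^{\,m_im_j}.
\end{equation}
With subscripts denoting unit shifts of $m$, the three-term Hirota--Miwa
equations become
\begin{equation}\label{HM}
T_jT_{ik}=T_iT_{jk}+T_kT_{ij},\qquad i<j<k\le d.
\end{equation}
Everything below concerns positive solutions of \eqref{HM}, for arbitrary $n$.
An equivalent form of \eqref{HM} is
\begin{equation}\label{u}
u_{ik}=u_{ij}+u_{jk},\qquad\text{where}\quad
u_{ij}=u_{ji}=\frac{T\,T_{ij}}{T_iT_j}.
\end{equation}

The associated linear problem is
\begin{equation}\label{lin}
\psi(m+e_j)=\psi(m+e_i)+u_{ij}(m)\psi(m),\qquad i<j.
\end{equation}
By a \emph{chain} we mean a lattice path with steps from $e_1,\dots,e_d$.
Equation \eqref{lin} tells how the values of $\psi$ on a chain change when two
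consecutive steps are transposed. The two ways of reversing three steps agree,
because of \eqref{u} and the symmetry of $u_{ij}(m+e_k)/u_{ij}(m)$ in $i,j,k$.
So in any box we may regard the $\psi(m)$ as vectors whose values along each
chain between the extreme corners form a basis. Let $V(m')$ be the span of the
basis vectors of levels at least $|m'|$ on a chain through $m'$. This space
does not depend on the chain, and it contains $\psi(m)$ whenever $m\ge m'$
componentwise.

Take three points $r,p,q$ for which the positive parts $\xi=(r-p)_+$ and
$\eta=(q-p)_+$ have disjoint supports. Put $K_1=|\xi|$ and $K_2=|\eta|$, and
choose a chain through each point. Consider the intervals of levels
\[
I_r=[\,|r|-K_1,\,|r|\,),\qquad I_p=[\,|p|,\,|p|+K_1+K_2),\qquad
I_q=[\,|q|-K_2,\,|q|\,).
\]
We form a square matrix whose columns correspond to the vectors $\psi$ of
levels $I_p$ on the chain through $p$. Its rows list their coordinates of
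levels $I_r$ in the basis through $r$, and then their coordinates of levels
$I_q$ in the basis through $q$.

\begin{lemma}\label{det}
Up to sign, the determinant of this matrix equals
\begin{equation}\label{Z}
Z=\frac{T(p+\xi+\eta)\,T(r-\xi)\,T(q-\eta)}{T(p)\,T(r)\,T(q)}.
\end{equation}
\end{lemma}

\begin{proof}
Transposing two steps of a chain without moving its marked point multiplies
the matrix by a unitriangular one. Hence we may choose the chains freely. Let
the middle chain go from $p$ to $p+\xi$ and then to $p+\xi+\eta$. Let the other
two arrive at $r$ from $r-\xi$, and at $q$ from $q-\eta$, by the same two
sequences of steps.

The $k$th column now belongs to a point $m$, and the $k$th row to a point
$m'\le m$. Both chains leave these points by the same step $e_j$, and
$m_j=m'_j$. All later columns lie in $V(m'+e_j)$, on which the $k$th row
vanishes. So the matrix is triangular. For $y\ge m'$ and $i\ne j$, equation
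\eqref{lin} gives $\psi(y+e_i)\equiv\pm u_{ij}(y)\psi(y)$ modulo $V(m'+e_j)$.
Going from $m'$ to $m$, we find the diagonal entry
\[
\pm\frac{T(m')\,T(m+e_j)}{T(m)\,T(m'+e_j)}.
\]
The product of these entries telescopes to $\pm Z$.
\end{proof}

\section{The tau-function as a sum over height functions}

Fix integers $\lambda_1<\dots<\lambda_d$ whose sum is coprime to $d$, and let
$\iota(x,y)=(y+\lambda_ix)_{i=1}^d$. For a generic $\gamma\in\RR^d$, draw in
the plane the $d$ families of \emph{wires} $y+\lambda_ix+\gamma_i\in\ZZ$. They
cut the plane into \emph{chambers}, which we label by
$m=\lfloor\iota(x,y)+\gamma\rfloor\in\ZZ^d$. The picture is $\ZZ^2$-periodic,
and the chambers met by a vertical line form a chain. In estimates valid up to
$O(1)$ we identify a chamber with any of its points.

At a crossing of wires of families $i<j$, the lower, left, right and upper
chambers are $m$, $m+e_i$, $m+e_j$ and $m+e_i+e_j$. A \emph{medium} is a real
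function $w$ on the crossings. The medium of a solution $T$ is
$w=\log u_{ij}(m)$.

A \emph{height function} on a region is an integer function $h$ on its chambers
such that
\begin{equation}\label{height}
0\le h(m+e_i)-h(m)\le1,\qquad 0\le h(m+e_i)-h(m+e_j)\le1,
\end{equation}
across each piece of wire and at each crossing, respectively. We call these
differences its \emph{increments}. For a set $\mathcal B$ of height functions
put
\[
Z(\mathcal B)=\sum_{h\in\mathcal B}e^{W(h)},\qquad
W(h)=\sum_{\rm crossings}w\cdot\bigl(h(m+e_i)-h(m+e_j)\bigr).
\]
Functions that differ by a constant are counted once. The pointwise maximum and
minimum of height functions are again height functions.

The functions $\ell_k(m)=m_1+\dots+m_k$, $0\le k\le d$, are height functions.
Their slopes $\rho_k=(\lambda_1+\dots+\lambda_k,\,k)$ are the vertices of a
convex $n$-gon $\cN$. The constraints \eqref{height} define a directed
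distance, namely the best bound on $h(m)-h(z)$ that they give along a path from
$z$ to $m$. In the plane, or in a vertical strip, this distance is
\begin{equation}\label{dist}
D(z,m)=\max_k\ell_k(m-z).
\end{equation}
It cannot be smaller, since the $\ell_k$ satisfy \eqref{height}. If $m$ is to
the left of $z$, the straight segment gives the bound $|(m-z)_+|$. This equals
\eqref{dist}, because the positive entries of $m-z$ precede the negative ones.
If $m$ is to the right of $z$, follow the level of $z$, along which $h$ does
not increase, and then move vertically. This gives $\max(0,|m|-|z|)$. In
particular, limits of rescaled height functions are Lipschitz with gradient
in $\cN$.

Let $p$ be the chamber containing the origin and let $N$ be a positive integer.
For $0\le\mu\le\nu\le d$ with $\mu<d$ and $\nu>0$, take the chambers
\[
r=p+N\iota(-1,\lambda_{\mu+1}),\qquad q=p+N\iota(1,-\lambda_\nu).
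\]
Then $\xi=N\xi^\mu$ and $\eta=N\eta^\nu$, where
\[
\xi^\mu_i=(\lambda_{\mu+1}-\lambda_i)_+,\qquad
\eta^\nu_j=(\lambda_j-\lambda_\nu)_+ .
\]
The supports are $\{1,\dots,\mu\}$ and $\{\nu+1,\dots,d\}$, so
Lemma~\ref{det} applies. Denote the number \eqref{Z} by $Z_{\mu\nu}$. Since
$\xi^0=\eta^d=0$, we have
\begin{equation}\label{ratio}
\frac{Z_{\mu\nu}}{Z_{\mu d}\,Z_{0\nu}}
=\frac{T(p)\,T(p+\xi+\eta)}{T(p+\xi)\,T(p+\eta)},\qquad 1\le\mu\le\nu\le d-1.
\end{equation}

The lines $x=-N,0,N$ pass through $r,p,q$ and bound two strips. Let $r',p',q'$
be the chambers on these lines with levels $|r|-K_1$, $|p|+K_1+K_2$ and
$|q|-K_2$. Glue the strips only along the chambers from $p$ to $p'$. Call this
segment the \emph{gate}, and the resulting region $G$. Write
$\tilde h(m)=h(m)-|m|+|p|$, and let $\cA$ be the set of height functions on $G$
such that
\begin{equation}\label{bc}
\begin{array}{llll}
\text{on the left:}& 0\le h\le K_1,& h(r')=h(p)=0,& h(r)=h(p')=K_1,\\[3pt]
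\text{on the right:}& -K_2\le\tilde h\le0,& \tilde h(q')=\tilde h(p)=0,&
\tilde h(q)=\tilde h(p')=-K_2.
\end{array}
\end{equation}
Since $h$ is monotone along the levels, these conditions determine $h$ outside
a region of size $O(N)$, and the crossings there do not contribute to $W$.

\begin{lemma}\label{sum}
In the medium of $T$ we have $Z_{\mu\nu}=Z(\cA)$.
\end{lemma}

\begin{proof}
Use the three vertical chains in Lemma~\ref{det}, and work in a large finite
window of levels. Let the columns of $Y^-$ express the middle basis through the
left one, and the columns of $Y^+$ the right basis through the middle one. By
\eqref{lin}, each matrix is a product of elementary factors, one for each
crossing in its strip. Such a factor is the identity with an extra entry $e^w$
in position $(|m|,|m|+1)$. The Laplace expansion and Jacobi's formula for the
minors of $(Y^+)^{-1}$ give
\[
Z_{\mu\nu}=\sum_{S\subset I_p,\ \#S=K_1}
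\det Y^-_{I_r,\,S}\;\det Y^+_{(I_p\setminus S)^c,\,I_q^{\,c}}.
\]
The signs in the two formulas combine to a sign independent of $S$, and all the
minors are non-negative.

By the Cauchy--Binet formula, each minor is a sum over the motions of particles
from left to right, with at most one particle on each level. At a crossing a
particle may hop from level $|m|$ to level $|m|+1$, with weight $e^w$. Put
$h(p)=0$, and let $h(m+e_i)-h(m)$ be the number of particles on level $|m|$.
These motions are then exactly the height functions, with a hop recorded by
$h(m+e_i)-h(m+e_j)=1$. The first line of \eqref{bc} says that the particles in
the left strip go from $I_r$ into $I_p$. The second says that the holes in the
right strip go from $I_p$ to $I_q$. Gluing along the gate says that both strips
use the same set $S$.
\end{proof}

After rescaling by $N$ and discarding the forced parts, $G$ becomes a fixed
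region $\cD_{\mu\nu}$ made of two rectangles glued along a segment.

\begin{lemma}\label{obst}
We have $\cA=\{h:\underline h\le h\le\overline h\}$ for two height functions
$\underline h$ and $\overline h$. After rescaling they converge uniformly to
functions $\underline\phi$ and $\overline\phi$ whose gradients belong to
$\{\rho_0,\dots,\rho_d\}$ almost everywhere.
\end{lemma}

\begin{proof}
The set $\cA$ is non-empty because $Z_{\mu\nu}>0$. Its largest element
$\overline h$ is the minimum of the upper bound in \eqref{bc} and the six
functions $h(z)+D_G(z,\cdot)$. Here $z$ runs over the chambers with prescribed
values, and $D_G$ is the distance in $G$. (On the gate, the upper bounds of
both strips follow from the values at $p$ and $p'$.)

Within a strip $D_G=D$. Between the two strips,
\begin{equation}\label{DG}
D_G(z,m)=\min_{y\in\,\rm gate}\bigl(D(z,y)+D(y,m)\bigr).
\end{equation}
Under rescaling, $D(z,m)$ becomes the convex function
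$\max_k\rho_k\cdot(m-z)$. The minimum in \eqref{DG} then either equals this
function or is attained at an end of the gate. So $\overline\phi$ coincides at
each point with one of finitely many affine functions with slopes $\rho_k$. The
smallest element is treated in the same way.
\end{proof}

\section{The weak dispersionless limit}

Let $\Omega\subset\RR^d$ be open, and let $\hbar\to0$ along a sequence. Let
$T^\hbar$ be positive solutions of \eqref{HM} on
$\ZZ^d\cap\hbar^{-1}\Omega$. Our only hypothesis is a bound independent of
$\hbar$:
\begin{equation}\label{bound}
|\log u^\hbar_{ij}|\le C_0,\qquad i<j.
\end{equation}
The statements below are local, so a bound on each compact subset would do.
Along a subsequence,
\begin{equation}\label{weak}
\log u^\hbar_{ij}\bigl(\lfloor X/\hbar\rfloor\bigr)\rightharpoonup b_{ij}(X)
\qquad\text{weakly-$*$ in }L^\infty(\Omega).
\end{equation}
We call $b=(b_{ij})_{i<j}$ a \emph{weak dispersionless limit}.

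If $\hbar^2\log\tau$ converges to $F$ in these variables, even in the sense of
distributions, then
\begin{equation}\label{bF}
b_{ij}=(\nabla_i-\nabla_n)(\nabla_j-\nabla_n)F+\log\frac{c_{ij}}{c_{in}c_{jn}},
\qquad\nabla_i=\nabla_{\alpha_i}(z_i).
\end{equation}
Thus \eqref{trig} says that, for some $c>0$,
\begin{equation}\label{trigb}
e^{b_{ij}}=\frac{c\,\sin(v_j-v_i)}{\sin(v_n-v_i)\sin(v_n-v_j)}.
\end{equation}
The right-hand side is $c\cot(v_n-v_j)-c\cot(v_n-v_i)$. Hence \eqref{trigb} is
equivalent to the system $e^{b_{ik}}=e^{b_{ij}}+e^{b_{jk}}$, $i<j<k$. It is
easy to tell where this system survives.

\begin{proposition}\label{one}
Every weak limit satisfies, almost everywhere,
\begin{equation}\label{polygon}
e^{b_{1d}}\ge e^{b_{12}}+e^{b_{23}}+\dots+e^{b_{d-1,d}}.
\end{equation}
For a bounded measurable set $\Omega'\subset\Omega$ the following are
equivalent:
\begin{itemize}
\item[\rm(i)] equality holds in \eqref{polygon} almost everywhere on $\Omega'$;
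\item[\rm(ii)] all ratios $u^\hbar_{ij}/u^\hbar_{1d}$ converge in measure on
$\Omega'$;
\item[\rm(iii)] equation \eqref{trigb} holds almost everywhere on $\Omega'$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $y_i=\log(u^\hbar_{i,i+1}/u^\hbar_{1d})$ satisfy
$\sum_ie^{y_i}=1$ and converge weakly to $\bar y_i=b_{i,i+1}-b_{1d}$. On their
bounded range,
$e^{y}\ge e^{\bar y}(1+y-\bar y)+\kappa(y-\bar y)^2$ for some $\kappa>0$.
Summing over $i$, integrating and passing to the limit, we get
\[
\kappa\,\limsup_{\hbar\to0}\int_{\Omega'}\sum_i(y_i-\bar y_i)^2
\le\int_{\Omega'}\Bigl(1-\sum_ie^{\bar y_i}\Bigr).
\]
This proves \eqref{polygon}. Together with \eqref{u}, it shows that (i) implies
(ii). Under (ii) we may pass to the limit in \eqref{u} divided by $u_{1d}$,
which gives (iii). Clearly (iii) implies (i).
\end{proof}

Strict inequality does occur. For $d=3$ take $u_{ij}(m)=a_j(m_j)-a_i(m_i)$,
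which corresponds to a solution $T$ of product form. Let $a_1=0$ and $a_3=1$,
and let $a_2$ alternate between two values $a,a'\in(0,1)$. Then
\[
b_{13}=0,\qquad e^{2b_{12}}=aa',\qquad e^{2b_{23}}=(1-a)(1-a').
\]
Varying $a,a'$ and multiplying all $a_i$ by a constant, we obtain every triple
that satisfies \eqref{polygon}. For larger $n$ there are further restrictions.
To find them we need to recover $b$ from the sums $Z_{\mu\nu}$.

\begin{lemma}\label{read}
Let $T_N$ be solutions satisfying \eqref{bound} on boxes of size $\gg N$
centered at the origin. Suppose that their weak limit for $\hbar=1/N$ is a
constant $b$. Then, for $1\le\mu\le\nu\le d-1$,
\begin{equation}\label{readb}
\lim\frac1{N^2}\log\frac{Z_{\mu\nu}}{Z_{\mu d}Z_{0\nu}}
=b(\xi^\mu,\eta^\nu):=\sum_{i\le\mu,\ j>\nu}b_{ij}\,\xi^\mu_i\eta^\nu_j.
\end{equation}
The linear map $b\mapsto\bigl(b(\xi^\mu,\eta^\nu)\bigr)_{\mu\le\nu}$ is
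invertible.
\end{lemma}

\begin{proof}
The logarithm of the right-hand side of \eqref{ratio} is a sum of values of
$\log u_{ij}$, with $\xi_i\eta_j$ terms for each pair $i,j$. Replacing $p$ by
$p+e_k$ changes it by $O(N)$. Indeed, $k$ lies outside the support of $\xi$ or
of $\eta$, so the change is a sum of $O(N)$ terms $\pm\log u_{kl}$. We may
therefore average over $p$ in a cube of side $\varepsilon N$, with an error
$O(\varepsilon N^2)$. Weak convergence then gives \eqref{readb}.

Finally, $b(\xi^\mu,\eta^\nu)$ contains $b_{\mu,\nu+1}$ with a positive
coefficient, and its other terms have larger $j-i$. So the map is triangular.
\end{proof}

\section{Homogenization}

All media in this section satisfy $|w|\le C_0$. The letter $C$ denotes
constants, and $\omega(\varepsilon)$ denotes functions that tend to zero with
$\varepsilon$. Both depend only on $C_0$ and on the wires. For each rational
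interior point $\rho$ of $\cN$, fix a convex combination $\ell_\rho$ of the
$\ell_k$ with rational coefficients and slope $\rho$. Then
$\lfloor\ell_\rho\rfloor$ is a height function. We also fix one such point
$\rho_*$. Three elementary operations will be used.

\smallskip\noindent\emph{Counting.} In a region of area $A$, suppose that a map
$\mathcal B\to\mathcal B'$ changes at most $\varepsilon A$ increments of each
function. Then
\[
Z(\mathcal B)\le e^{\omega(\varepsilon)A}Z(\mathcal B').
\]
Indeed, $W$ changes by at most $C_0\varepsilon A$, and a preimage is determined
by the set of changed increments.

\smallskip\noindent\emph{Tilting.} For every real $U$, the function
$\lfloor(1-\varepsilon)h+\varepsilon\ell_{\rho_*}+U\rfloor$ is a height
function. If $U$ is uniformly distributed in $[0,1]$, each of its increments
differs from that of $h$ with probability at most $\varepsilon$. So for some
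$U$ at most $C\varepsilon A$ increments change.

\smallskip\noindent\emph{Filling.} Let $\rho\in\cN$ be at distance at least
$\kappa$ from $\partial\cN$. Let $h$ and $h_0$ be height functions on a square
$Q$ of side $L$, both within $\delta L\ge1$ of the same affine function of
slope $\rho$. Then there is a height function equal to $h_0$ on the chambers
that meet $\partial Q$, and equal to $h$ at distances greater than
$C\delta L/\kappa$ from $\partial Q$. One takes $\max(h^-,\min(h,h^+))$, where
$h^\pm$ are the extreme height functions with the boundary values of $h_0$.
Outside the boundary layer we have $h^-\le h\le h^+$, because
\[
D(z,m)\ge\rho\cdot(m-z)+\kappa\,{\rm dist}(z,m)-C.
\]

For a square $Q$ and a rational interior $\rho$, define
\[
f(Q,\rho)=\frac1{{\rm area}\,Q}\,\log Z\bigl\{h\text{ on }Q:\
h=\lfloor\ell_\rho\rfloor\text{ on the chambers that meet }\partial Q\bigr\}.
\]
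This quantity is bounded for large squares. If $Q$ is cut into equal squares,
$f(Q,\rho)$ is at least the mean of their values, since functions with these
boundary values can be joined.

Consider media $w_N$ defined on discs of radius $\gg N$, where $N\to\infty$
along a sequence of integers. We call the sequence \emph{homogeneous with
tension $\sigma$} if
\[
f(NQ,\rho)\to\sigma(\rho)
\]
for all dyadic squares $Q$ of side at most $1$ and all rational interior
$\rho$. Such sequences are found near almost every point.

\begin{lemma}\label{blow}
Let $b$ be a weak limit, and consider a plane $X^0+\iota(\RR^2)$. With respect
to area on this plane, almost every Lebesgue point $X\in\Omega$ of $b$ has the
following property. There are translates $T_N$ of some of the $T^\hbar$ that
satisfy the hypothesis of Lemma~\ref{read} with the constant $b(X)$, and whose
media are homogeneous.
\end{lemma}

\begin{proof}
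Pass to a subsequence and replace $1/\hbar$ by integers $M$ such that
$M\hbar\to1$ and $M$ is eventually divisible by any given integer. This does
not change $b$. Move the origin of the lattice to $\lfloor MX^0\rfloor$. After
a diagonal extraction, $f(MQ,\rho)$ has a limit $f_\infty(Q,\rho)$ for every
rational interior $\rho$ and every closed dyadic square $Q$ with
$X^0+\iota(Q)\subset\Omega$.

The values of $f_\infty(\cdot,\rho)$ on the dyadic squares shrinking to a point
${\bf x}\in\RR^2$ form a bounded supermartingale. So they converge almost
everywhere to a function $\sigma({\bf x},\rho)$. By the theorems of Egorov and
Lusin, almost every ${\bf x}$ is, for each $\rho$, a density point of a compact
set on which this convergence is uniform and the limit is continuous.

Fix such an ${\bf x}$, and let ${\bf x}_k$ be a corner of the dyadic square of
side $2^{-k}$ containing it. If $Q$ is dyadic of side at most $1$, then
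${\bf x}_k+2^{-k}Q$ is dyadic and meets that compact set for large $k$. Hence
\[
f_\infty({\bf x}_k+2^{-k}Q,\rho)\to\sigma({\bf x},\rho).
\]
If $X=X^0+\iota({\bf x})$ is a Lebesgue point of $b$, we also have
$b(X^0+\iota({\bf x}_k)+2^{-k}\,\cdot\,)\to b(X)$ in $L^1_{\rm loc}(\RR^d)$.

Now take $N=2^{-k}M$ and move the origin by $\iota(M{\bf x}_k)$. For large $M$
this is a period of the wires, and it changes $\ell_\rho$ by an integer. It
remains to let $M$ grow sufficiently fast with $k$.
\end{proof}

Let $\cD$ be a square or one of the regions $\cD_{\mu\nu}$. A \emph{profile} is
a Lipschitz function $\phi$ on $\cD$ with $\nabla\phi\in\cN$ almost everywhere.
Denote by $\cT_N(\phi,\delta)$ the set of height functions on $N\cD$ that lie
within $\delta N$ of $N\phi(\cdot/N)$. Every profile is approximated up to
$O(1)$ by the height function
\begin{equation}\label{h0}
h_0(m)=\min_z\bigl(\lceil N\phi(z/N)\rceil+D_G(z,m)\bigr),
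\end{equation}
with $D$ in place of $D_G$ for a square. This follows from \eqref{dist} and
\eqref{DG}. We write
$\phi^\varepsilon({\bf x})=(1-\varepsilon)\phi({\bf x})+
\varepsilon\rho_*\cdot{\bf x}$.

\begin{lemma}\label{ldp}
For a homogeneous sequence, $\sigma$ extends to a continuous concave function
on the interior of $\cN$. If $\nabla\phi$ stays in a compact subset of the
interior, then
\begin{equation}\label{LD}
\lim_{\delta\to0}\liminf_N\frac{\log Z(\cT_N(\phi,\delta))}{N^2}=
\lim_{\delta\to0}\limsup_N\frac{\log Z(\cT_N(\phi,\delta))}{N^2}=
\int_\cD\sigma(\nabla\phi).
\end{equation}
For an arbitrary profile, the middle expression is at most
$\int_\cD\sigma(\nabla\phi^\varepsilon)+\omega(\varepsilon)\,{\rm area}\,\cD$.
\end{lemma}

\begin{proof}
Let $Q$ be a dyadic square of side $l\le1$, and let $\rho$ be rational and at
distance at least $\kappa$ from $\partial\cN$. Let $\mathcal B$ consist of the
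height functions on $NQ$ within $\varepsilon lN$ of a given affine function of
slope $\rho$. Then
\begin{equation}\label{local}
\sigma(\rho)-o(1)\le\frac{\log Z(\mathcal B)}{(lN)^2}
\le\sigma(\rho)+\omega(\varepsilon/\kappa)+o(1).
\end{equation}
The upper bound follows by filling to the boundary values
$\lfloor\ell_\rho\rfloor+{\rm const}$ and counting. For the lower bound, cut
$Q$ into dyadic squares of side $\ll\varepsilon l$, and choose independently in
each of them one of the functions that enter $f$. Comparing the upper bound for
$\rho$ with the lower bound for a nearby slope shows that $\sigma$ is uniformly
continuous on compact subsets of the interior.

Fix $\varepsilon$. By Rademacher's theorem, for all small dyadic $l$ the region
$\cD$, except for an area $\varepsilon$, is a union of dyadic squares $Q$ of
side $l$ with the following properties. On each of them $\phi$ is within
$\varepsilon l$ of an affine function of rational slope $\rho_Q$, at a fixed
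positive distance from $\partial\cN$. Moreover, $\sum_Ql^2\sigma(\rho_Q)$ is
within $C\varepsilon$ of the integral in \eqref{LD}.

For $\delta\le\varepsilon l$, apply the upper bound \eqref{local} in each
square. The remaining increments contribute at most $e^{C\varepsilon N^2}$.
This gives the upper bound in \eqref{LD}. For the lower bound, start from
\eqref{h0}. In each square replace it by any of the functions counted in
\eqref{local}, adjusted to its boundary values by filling. The resulting
functions lie within $ClN$ of $N\phi(\cdot/N)$, so they belong to
$\cT_N(\phi,\delta)$ when $l$ is small. Counting completes the proof of
\eqref{LD}. Boundary layers of width $O(1)$ play no role in this argument.

By its definition, the left-hand side of \eqref{LD} is upper semicontinuous
under uniform convergence of profiles. An affine function of slope
$t\rho+(1-t)\rho'$ is a uniform limit of profiles whose gradient equals $\rho$
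and $\rho'$ on alternating thin strips, in the proportions $t$ and $1-t$. Hence
$\sigma$ is concave.

For the last assertion, tilting maps $\cT_N(\phi,\delta)$ into
$\cT_N(\phi^\varepsilon,2\delta)$ for large $N$. Counting and \eqref{LD} give
the bound.
\end{proof}

\begin{proposition}\label{var}
For a homogeneous sequence, the limit of $N^{-2}\log Z(\cA)$ exists and depends
only on $\sigma$, $\mu$ and $\nu$. It equals
\[
\sup_{\underline\phi\le\phi\le\overline\phi}\ \liminf_{\varepsilon\to0}
\int_{\cD_{\mu\nu}}\sigma(\nabla\phi^\varepsilon),
\]
where the supremum is taken over profiles.
\end{proposition}

\begin{proof}
The profiles between $\underline\phi$ and $\overline\phi$ form a compact set,
which contains all limits of rescaled elements of $\cA$. So the upper bound
follows from the last assertion of Lemma~\ref{ldp} and a finite covering.

For the lower bound, fix such a profile $\phi$. Send each
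$h\in\cT_N(\phi^\varepsilon,\varepsilon)$ to
\[
\hat h=\max\bigl(\underline h,\min(h,\overline h)\bigr)\in\cA.
\]
Both $h$ and $\hat h$ are within $C\varepsilon N$ of $N\phi(\cdot/N)$. By
\eqref{LD} and counting, it suffices to show that the proportion of changed
increments, for large $N$, tends to zero with $\varepsilon$.

Nothing changes where $\phi$ is farther than $C\varepsilon$ from both
$\underline\phi$ and $\overline\phi$. As $\varepsilon\to0$, the rest of the
region shrinks to the set where $\phi=\underline\phi$ or $\phi=\overline\phi$.
On this set $\nabla\phi\in\{\rho_k\}$ almost everywhere, by Lemma~\ref{obst}.
Given $\delta>0$, cover this set, except for an area $\delta$, by disjoint
squares of a small side $l$ on each of which $\phi$ is within $\delta l$ of an
affine function of some slope $\rho_k$. For small $\varepsilon$, the functions
$h-\ell_k$ and $\hat h-\ell_k$ then vary by at most $C\delta lN$ on the
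corresponding lattice square.

Choose a direction $v$ with $\iota(v)_i>0$ for $i\le k$ and $\iota(v)_i<0$ for
$i>k$. Along a line in this direction $h-\ell_k$ does not increase, and it
drops by one at each piece of wire where the increments of $h$ and $\ell_k$
differ. So each line meets at most $C\delta lN$ such pieces. Integrating over
the parallel lines, we find at most $C\delta(lN)^2$ of them in the square. The
increments at crossings are determined by those across wires, and the same
argument applies to $\hat h$. Thus $h$ and $\hat h$ differ in at most
$C\delta(lN)^2$ increments on the square. Since $\delta$ is arbitrary, the
claim follows.
\end{proof}

We now make the medium periodic. Let $N_1\in(N-d,N]$ satisfy
$N_1\equiv1\pmod d$, and let $\Lambda\subset\ZZ^2$ be generated by $(N_1,1)$
and $(0,N_1)$. The $\Lambda$-translates of $[0,N_1)^2$ tile the plane, and we
call them \emph{cells}. Let $\tilde w_N$ be the $\Lambda$-periodic medium that
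equals $w_N$ on $[0,N_1)^2$.

The small shear in $\Lambda$ makes it act transitively on the wires of each
family and on the levels. Indeed, the generators shift the wires of family $i$
by the coprime numbers $\lambda_iN_1+1$ and $N_1$. They shift the levels by
$N_1\sum_i\lambda_i+d$ and $dN_1$, which are coprime as well.

\begin{lemma}\label{per}
Let $w_N$ be homogeneous with tension $\sigma$, and let $N'$ be any integers
with $N'/N\to\infty$. Then the media $\tilde w_N$, taken at the scales $N'$,
are homogeneous with the same tension.
\end{lemma}

\begin{proof}
Fix $Q$ and $\rho$. The cells contained in $N'Q$ fill all but a vanishing part
of it. By \eqref{LD} and filling, the functions on one cell with boundary
values $\lfloor\ell_\rho\rfloor$ have total weight at least
$\exp N^2(\sigma(\rho)-o(1))$, uniformly over the cells. Hence
$\liminf f(N'Q,\rho)\ge\sigma(\rho)$.

By concavity there is $H\in\RR^2$ such that
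$\sigma(\rho')+H\cdot\rho'\le\sigma(\rho)+H\cdot\rho$ for all interior $\rho'$.
Let $S(h)$ be the integral of the gradient of a Lipschitz interpolation of $h$.
By the divergence theorem it is determined by the boundary values, up to a
constant times the perimeter. Lemma~\ref{ldp} and the compactness of the set of
profiles modulo constants give
\[
\sum_{h\text{ on one cell}}e^{W(h)+H\cdot S(h)}
\le\exp N^2\bigl(\sigma(\rho)+H\cdot\rho+o(1)\bigr).
\]
Both $W$ and $S$ add over the cells, up to $O(N)$ for each cell. For the
functions that enter $f(N'Q,\rho)$ we have
$S(h)=\rho\,{\rm area}(N'Q)+O(N')$. Multiplying the estimates for all cells, we
obtain $\limsup f(N'Q,\rho)\le\sigma(\rho)$.
\end{proof}

\section{The dispersionless equations in terms of the prime form}

An \emph{M-curve} is a compact Riemann surface of genus $g\ge0$ with an
antiholomorphic involution that fixes $g+1$ ovals $A_0,\dots,A_g$. Take
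$A_1,\dots,A_g$ as $a$-cycles. Then the period matrix is purely imaginary, the
theta-function $\theta$ is positive and periodic on $\RR^g$, and the Abel map
is real on $A_0$ \cite{Fay,BCT}.

Let $P_1,\dots,P_n$ be distinct points of $A_0$ in cyclic order. Let $E_{ij}$
be the absolute value of the prime form $E(P_i,P_j)$ in real local coordinates.
Denote by $\cM$ the set of all vectors $b$ of the form
\begin{equation}\label{M}
e^{b_{ij}}=\frac{c\,E_{ij}}{E_{in}E_{jn}},\qquad c>0,\quad i<j\le d,
\end{equation}
for all M-curves and all such points. Let $\cK$ be its closure in
$\RR^{d(d-1)/2}$. By \eqref{bF}, equation \eqref{M} is \eqref{prime} with the
dependence on local coordinates removed. For $g=0$ it is \eqref{trigb}.

Let $U_i\in\RR^g$ be the Abel image of $P_i-P_n$, and let $\zeta\in\RR^g$. By
Fay's trisecant identity \cite{Fay}, the function
\begin{equation}\label{theta}
T(m)=\theta\Bigl(\zeta+\sum_im_iU_i\Bigr)\,
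\exp\Bigl(\sum_{i<j}b_{ij}m_im_j\Bigr),\qquad b\in\cM,
\end{equation}
is a positive solution of \eqref{HM}. Since $\log\theta$ is bounded, this
solution satisfies \eqref{bound}, and its weak limit is the constant $b$.

We need the following result of Boutillier, Cimasoni and de Tili\`ere
\cite[Theorem 49 and Remark 50.2]{BCT}, which builds on \cite{KO,GK,Fock}. A
planar bipartite graph is \emph{minimal} if its oriented zigzag paths do not
close up or intersect themselves, and no two of them pass through two common
edges in the same order.

\begin{quote}
\emph{Any positive periodic edge weights on a doubly periodic minimal graph are
gauge equivalent to Fock's weights
\[
\frac{|E(P,P')|}{\theta(\zeta+{\bf d})\,\theta(\zeta+{\bf d}')}
\]
for some M-curve and some $\zeta\in\RR^g$, with periodic theta factors.}
\end{quote}

\noindent
Here $P,P'\in A_0$ are attached to the two zigzag paths through the edge.
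Translates of a path by periods carry the same point. Paths of different
directions carry distinct points, in the cyclic order of the directions. The
vectors ${\bf d},{\bf d}'$ are the values of the discrete Abel map on the two
adjacent faces, and they differ by the Abel image of $P-P'$. Gauge equivalence
means multiplication of the weights by positive factors attached to the
vertices.

\begin{lemma}\label{fock}
Every $\Lambda$-periodic medium is the medium of a solution \eqref{theta}.
\end{lemma}

\begin{proof}
Put a black vertex in each chamber and a white vertex at each crossing. Join a
crossing to the chambers $m$, $m+e_i$, $m+e_j$ by edges of weights $e^w,1,1$.
Each face of this graph contains the lower boundary of exactly one chamber, and
we give it the label of that chamber. The faces around the crossing are
$m+e_i$, $m+e_j$ and $m+e_i+e_j$.

The zigzag paths form $n$ families. One path runs from left to right along the
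underside of each wire, and one runs from right to left along each level. Paths
of the same family have no common edge, two wires have at most one, and a wire
and a level run in opposite directions. So the graph is minimal.

The directions of the families are in the cyclic order $1,\dots,d,n$, where $n$
refers to the levels. Since $\Lambda$ is transitive on each family, the theorem
above attaches a single point $P_i$ to the $i$th family. The theta factor of
the face $m$ is then $\Theta(m)=\theta(\zeta+\sum_im_iU_i)$, after a change of
$\zeta$. Fock's weights of the three edges at a crossing are
\[
\frac{E_{ij}}{\Theta_i\Theta_j},\qquad
\frac{E_{jn}}{\Theta_i\Theta_{ij}},\qquad
\frac{E_{in}}{\Theta_j\Theta_{ij}}.
\]
Multiply by $\Theta(m)\prod_kE_{kn}^{m_k}$ at each black vertex $m$, and
normalize at the white vertices. The weights become $u,1,1$, where
\[
u=\frac{E_{ij}}{E_{in}E_{jn}}\cdot
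\frac{\Theta\,\Theta_{ij}}{\Theta_i\Theta_j}.
\]
A gauge transformation that preserves the unit weights is constant along each
level. So $e^w/u$ depends only on the level. It is also $\Lambda$-periodic, and
$\Lambda$ is transitive on the levels. Therefore it is a constant $c$, and $w$
is the medium of \eqref{theta} with $b$ given by \eqref{M}.
\end{proof}

We can now put the pieces together. Let $b$ be a weak limit, and let $X$ be a
point with the property of Lemma~\ref{blow}. Let $w_N$ be the media of the
corresponding solutions $T_N$, and let $\sigma$ be their tension. By
Lemma~\ref{fock}, the periodic medium $\tilde w_N$ belongs to a solution
\eqref{theta} with some $b^{(N)}\in\cM$ and some theta-function $\theta_N$.
Choose the integers $N'$ so large that
\[
N'/N\to\infty,\qquad (N')^{-2}\max_{\RR^g}|\log\theta_N|\to0.
\]
Let $\tilde Z_{\mu\nu}$ be the numbers \eqref{Z} for this solution at the scale
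$N'$. By \eqref{ratio} and \eqref{theta},
\begin{equation}\label{compare}
\frac1{(N')^2}\log\frac{\tilde Z_{\mu\nu}}{\tilde Z_{\mu d}\tilde Z_{0\nu}}
=b^{(N)}(\xi^\mu,\eta^\nu)+o(1).
\end{equation}
By Lemma~\ref{per}, the media $\tilde w_N$ at the scales $N'$ have the tension
$\sigma$. Lemma~\ref{sum} and Proposition~\ref{var} then show that the
left-hand side of \eqref{compare} has the same limit as the corresponding
expression for $T_N$. By Lemma~\ref{read}, this limit is
$b(X)(\xi^\mu,\eta^\nu)$, and these numbers determine $b(X)$. Hence
$b^{(N)}\to b(X)$, and so $b(X)\in\cK$.

Thus the measurable set of Lebesgue points with $b(X)\notin\cK$ meets every
plane parallel to $\iota(\RR^2)$ in a set of zero area. By Fubini's theorem it
has measure zero. Together with the solutions \eqref{theta}, this proves our
main result.

\begin{theorem}\label{main}
Let $n\ge4$, and let $b$ be a weak dispersionless limit \eqref{weak} of
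positive solutions of the Hirota--Miwa equations \eqref{HM} that satisfy
\eqref{bound}. Then
\[
b(X)\in\cK\qquad\text{for almost every }X\in\Omega.
\]
Every point of $\cM$ is such a limit. Hence $\cK$ is the smallest closed set
for which the statement is true.
\end{theorem}

For $n=4$, Proposition~\ref{one} and the example after it show that $\cK$ is
the whole region \eqref{polygon}. For larger $n$ the theorem gives new
nonlinear constraints. Put $b_{in}=0$. For two arcs $I=[i,i']$ and $J=[j,j']$
with $i<i'<j<j'\le n$, define
\[
L(I,J)=b_{ij}+b_{i'j'}-b_{i'j}-b_{ij'}.
\]
By \eqref{bF}, this equals $(\nabla_{i'}-\nabla_i)(\nabla_{j'}-\nabla_j)F$ plus
an explicit constant.

\begin{corollary}\label{minors}
Let $I_1,\dots,I_k,J_k,\dots,J_1$ be disjoint closed arcs, listed in increasing
order. Then every weak limit satisfies, almost everywhere,
\begin{equation}\label{MA}
\det\bigl(L(I_a,J_{a'})\bigr)_{a,a'=1}^k\ge0.
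\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it is enough to consider $b\in\cM$. One half of the
M-curve is conformally a disc with $g$ round holes and outer boundary $A_0$. On
it the function $\log\bigl(E(P,P_{j'})/E(P,P_j)\bigr)$ is single-valued, since
its $a$-periods vanish. Up to a sign and a constant, its imaginary part divided
by $\pi$ is the harmonic function that equals $1$ on $J$ and $0$ on the rest of
$A_0$, and is constant with zero flux on each hole. By the Cauchy--Riemann
equations, the current that this potential sends through $I$ is $L(I,J)/\pi$.

So $L/\pi$ is the response of a disc with perfectly conducting inclusions. This
response is the limit of those for smooth conductivities that equal $1$ outside
the holes and increase to infinity inside them, by monotone convergence of the
Dirichlet forms. For a positive $C^2$ conductivity, Ingerman and Morrow
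\cite{IM} proved that the kernel $K$ of the Dirichlet-to-Neumann map satisfies
$\det\bigl(-K(x_a,y_{a'})\bigr)>0$ for points
$x_1,\dots,x_k,y_k,\dots,y_1$ in cyclic order. Integrate this over the arcs and
pass to the limit.
\end{proof}

These inequalities cannot be obtained by averaging alone. By \eqref{u}, the
vector $(\log u_{ij})$ satisfies \eqref{trigb} at each lattice point. Averaging
therefore places $b$ in the closed convex hull of the trigonometric locus. For
$n\ge8$ this hull is strictly larger than $\cK$.

To see this, take $I_1=[1,2]$, $I_2=[3,4]$, $J_2=[5,6]$ and $J_1=[7,8]$. In
genus zero each $L$ is the logarithm of a cross-ratio, and it is positive. If
$P_2,\dots,P_5$ merge at comparable rates, then $L(I_1,J_2)\to\infty$. If
$P_4,\dots,P_7$ merge instead, then $L(I_2,J_1)\to\infty$. In both cases
$L(I_1,J_1)$ and $L(I_2,J_2)$ stay bounded. So the midpoint of the two vectors
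$b$ eventually violates \eqref{MA}. In particular, $\cK$ is not convex.

\section{Concluding remarks}

We have determined the closure of the set of second derivatives that the
$F$-function of the multicomponent KP hierarchy can have, for positive
tau-functions that satisfy \eqref{bound}. The oscillations may be arbitrary,
for instance random or spread over many scales, and they still produce nothing
beyond the values given by M-curves and their limits. The trigonometric
equation of \cite{Z24} is the case without oscillations.

Theorem~\ref{main} is a pointwise statement. It does not say that the genus
stays finite, or that every function with second derivatives in $\cK$ is a
limit of tau-functions. Positivity is used throughout, so complex
tau-functions, which are allowed in \cite{Z24}, are not covered. We have not
tried to find the weakest form of \eqref{bound}.

It is natural to ask the same question for the hierarchies of Pfaff type, where
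an elliptic curve appears already in the smooth limit \cite{SZ26}. We expect
curves with an additional involution to describe their weak limits. A proof
along the present lines would need a Pfaffian substitute for the height
functions and for Lemma~\ref{fock}.

\begin{thebibliography}{99}

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, \emph{Transformation
groups for soliton equations III}, J. Phys. Soc. Japan {\bf 50} (1981)
3806--3812.

\bibitem{TT07} K. Takasaki and T. Takebe, \emph{Universal Whitham hierarchy,
dispersionless Hirota equations and multicomponent KP hierarchy}, Physica D
{\bf 235} (2007) 109--125.

\bibitem{K94} I. Krichever, \emph{The $\tau$-function of the universal Whitham
hierarchy, matrix models and topological field theories}, Comm. Pure Appl.
Math. {\bf 47} (1994) 437--475.

\bibitem{Z24} A. Zabrodin, \emph{Dispersionless version of the multicomponent KP
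hierarchy revisited}, arXiv:2404.10406.

\bibitem{SZ26} A. Savchenko and A. Zabrodin, \emph{Integrable hierarchies with
zero dispersion and elliptic curves}, arXiv:2606.01354.

\bibitem{LL} P. Lax and C. D. Levermore, \emph{The small dispersion limit of the
Korteweg--de Vries equation I}, Comm. Pure Appl. Math. {\bf 36} (1983)
253--290.

\bibitem{KMZ} I. Krichever, A. Marshakov and A. Zabrodin, \emph{Integrable
structure of the Dirichlet boundary problem in multiply-connected domains},
Commun. Math. Phys. {\bf 259} (2005) 1--44.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations
of canonical bases and totally positive matrices}, Adv. Math. {\bf 122} (1996)
49--149.

\bibitem{Sp} D. Speyer, \emph{Perfect matchings and the octahedron recurrence},
J. Algebraic Combin. {\bf 25} (2007) 309--348.

\bibitem{BBG} T. Berggren, A. Borodin and T. George, \emph{Dimer models on
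astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, \emph{A variational principle for
domino tilings}, J. Amer. Math. Soc. {\bf 14} (2001) 297--346.

\bibitem{DM} G. Dal Maso and L. Modica, \emph{Nonlinear stochastic
homogenization}, Ann. Mat. Pura Appl. {\bf 144} (1986) 347--389.

\bibitem{KMT} A. Krieger, G. Menz and M. Tassy, \emph{Homogenization of the
variational principle for discrete random maps}, arXiv:1710.11330.

\bibitem{N26} H. Narayanan, \emph{Limit of the octahedron recurrence with GUE
boundary data}, arXiv:2610.09121.

\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack curves},
Duke Math. J. {\bf 131} (2006) 499--524.

\bibitem{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable
systems}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46} (2013) 747--813.

\bibitem{Fock} V. Fock, \emph{Inverse spectral problem for GK integrable
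system}, arXiv:1503.00289.

\bibitem{BCT} C. Boutillier, D. Cimasoni and B. de Tili\`ere, \emph{Minimal
bipartite dimers and higher genus Harnack curves}, Probab. Math. Phys. {\bf 4}
(2023) 151--208, arXiv:2112.12622.

\bibitem{BT} C. Boutillier and B. de Tili\`ere, \emph{Fock's dimer model on the
Aztec diamond}, arXiv:2405.20284.

\bibitem{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes
in Math. {\bf 352}, Springer, 1973.

\bibitem{IM} D. Ingerman and J. Morrow, \emph{On a characterization of the
kernel of the Dirichlet-to-Neumann map for a planar region}, SIAM J. Math.
Anal. {\bf 29} (1998) 106--115.

\end{thebibliography}

\end{document}
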